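# A Necessary and Sufficient Pareto Characterization of the Multicell Downlink With K−1 Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a multicell downlink with $K$ simple receivers, $L$ linear power constraints, and hardware impairments. The explicit Pareto characterization of Björnson, Bengtsson, and Ottersten has $K+L-2$ parameters and is only a necessary condition. We prove that its $K-1$ free user weights alone determine the operating point. The other parameters are replaced by a rational recursion of $\lceil 10\sqrt L\ln(18L/\epsilon)\rceil$ steps, irrespective of the channels and the numbers of users and antennas. The resulting characterization is necessary and sufficient up to a factor $1+\epsilon$, and its limits give exactly the Pareto boundary. For almost all network multiple-input multiple-output (MIMO) channels, the limit is a homeomorphism from the simplex onto the boundary. We also prove that no finite elementary formula can replace the limit in general when $L\ge2$.

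## I. Introduction

Coordinated base stations can trade the performance of one user against that of another through their beamforming. The efficient tradeoffs form the Pareto boundary of the performance region. With $K$ users this boundary typically has dimension $K-1$. An ideal characterization would therefore have $K-1$ parameters, reach every Pareto optimal point, and reach nothing else.

*Implicit* characterizations have $K-1$ parameters, but solve a quasi-convex problem for each point and only guarantee weak Pareto optimality [1], [3]. *Explicit* characterizations give the beamformers by a formula. Early ones use on the order of $K^2$ parameters for interference channels [2], [4], although one parameter suffices for two links [5], [6].

For general multicell systems, [1, Theorem 1] uses $K-1$ free user weights and $L-1$ free weights on the power constraints. Under a single power constraint, the second group disappears and the condition is also sufficient [7]–[9]. Under multiple constraints, later treatments retain both groups [7], [10], and an arbitrary selection need not even be feasible.

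We remove the second group for arbitrary cooperation clusters, power constraints, and impairment levels. The contributions are the following.

- Every positive vector of user weights determines one Pareto optimal point. An explicit rational strategy with $K-1$ parameters is always feasible, and is necessary and sufficient up to any prescribed factor $1+\epsilon$. Its number of steps depends only on $L$ and $\epsilon$ (Theorem 1).
- Limits of this strategy give exactly the Pareto boundary, still with $K-1$ parameters (Theorem 2). This includes points that [1, Theorem 1] misses. For almost all network MIMO channels, the parametrization is a homeomorphism (Theorem 4).
- For $L\ge2$, no finite elementary formula is exactly sufficient for all channels, whatever its number of parameters. With $K-1$ parameters, none is exactly necessary (Theorem 3).

Several tools are borrowed. The beamforming structure is that of [1], which rests on uplink-downlink duality [11]. Monotone variational inequalities were linked to linear fractional vector optimization in [14]. The Newton analysis follows the self-concordance method of [15], and Newton methods were applied to downlink problems with multiple constraints in [11], [12]. Our priority classes are related to the nested zero-forcing in [13] and are analyzed by Tikhonov regularization [16]. Galois obstructions for other optimization problems appear in [17], [18]. The main new step is that fixing the user weights of [1] leaves a monotone problem whose smoothness constants do not depend on the system.

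## II. System Model and Preliminaries

Each user has one effective antenna and treats interference as noise. User $k$ is served from $n_k$ antennas with the beamformer $v_k\in\mathbb C^{n_k}$, and $v$ stacks all beamformers. The signal-to-interference-and-noise ratio (SINR) is

$$
\gamma_k(v)=\frac{|a_k^Hv_k|^2}{I_k(v)},\qquad I_k(v)=1+\sum_{j=1}^K v_j^HR_{kj}v_j, \tag{1}
$$

where $a_k\ne0$ and $R_{kj}\succeq0$ are arbitrary.

This contains the model of [1]. In its notation, $a_k$ is $h_k/\sigma_k$ restricted to the antennas serving user $k$. The matrix $R_{kj}$ is the restriction of

$$
\sigma_k^{-2}C_k\Big(\mathbb 1_{\{j\ne k\}}h_kh_k^H+\mathrm{diag}_n\big(\kappa_n^2|[h_k]_n|^2\big)\Big)C_k
$$

to the antennas serving user $j$. Here $C_k$ selects the coordinating transmitters, and $\kappa_n$ is the error vector magnitude of antenna $n$.

We write $\mathbf 1$ for the all-one vector, $e_k$ for unit vectors, and $\Delta=\{\mu\in\mathbb R_+^K:\mathbf 1^T\mu=1\}$. Inequalities and quotients between vectors are componentwise.

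### A. Power Constraints

The normalized constraints are

$$
P_l(v)=\sum_{k=1}^K v_k^HQ_{lk}v_k\le1,\qquad l=1,\dots,L, \tag{2}
$$

with $Q_{lk}\succeq0$ and $\sum_lQ_{lk}\succ0$. The phase of each $v_k$ is immaterial, so we use the compact convex feasible set

$$
X=\{v:\ P_l(v)\le1\ \forall l,\ \ a_k^Hv_k\in[0,\infty)\ \forall k\}.
$$

### B. Performance Region

**Definition 1.** The *Pareto boundary* $\partial\mathcal R$ is the set of componentwise maximal elements of $\{\gamma(v):v\in X\}$.

Signal correlation matrices $S_k$ of higher rank give the same boundary. Indeed, $v_k=S_ka_k/(a_k^HS_ka_k)^{1/2}$, taken as zero if the denominator vanishes, preserves the signal power and satisfies $v_kv_k^H\preceq S_k$. Strictly increasing performance functions preserve Pareto optimality, so we work directly with SINRs.

## III. Explicit Characterization With K−1 Parameters

We start from the strategy of [1], written in our normalization.

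**Strategy 1** ([1]). For $\mu\in\Delta$ and $\lambda\in\mathbb R^L$ with $\lambda>0$, let

$$
\Psi_k=\sum_j\mu_jR_{jk}+\sum_l\lambda_lQ_{lk},\qquad c_k=\frac1{a_k^H\Psi_k^{-1}a_k},\qquad u_k=c_k\Psi_k^{-1}a_k .
$$

Put $G_{kj}=u_j^HR_{kj}u_j$, $B_{lk}=u_k^HQ_{lk}u_k$, and $M=\mathrm{diag}(c)-\mathrm{diag}(\mu)G$. Transmit with $v_k=\sqrt{p_k}\,u_k$, where $p=M^{-1}\mu$.

For fixed $\mu$, the power consumption of this strategy is the vector $P(\lambda)=Bp$.

**Lemma 1.** The matrix $M$ is invertible and $M^{-1}$ has non-negative entries. Strategy 1 gives $\gamma_k=\mu_k/c_k$ and $\lambda^TP(\lambda)=1$. With $W=BM^{-1}$, the matrix $J=-\partial P/\partial\lambda$ has the entries

$$
J_{ml}=\sum_kp_k\Big[2\Re\Big\{u_k^H\Big(Q_{mk}+\sum_jW_{mj}\mu_jR_{jk}\Big)\Psi_k^{-1}Q_{lk}u_k\Big\}-W_{mk}B_{lk}\Big]. \tag{3}
$$

*Proof:* See the Appendix. ∎

Next, we make $\lambda$ a function of $\mu$.

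**Strategy 2.** Fix $\epsilon\in(0,1]$ and let

$$
T=\Big\lceil10\sqrt L\,\ln\frac{18L}{\epsilon}\Big\rceil,\qquad \tau_t=\max\Big\{9\Big(1+\frac1{8\sqrt L}\Big)^{-t},\ \frac{\epsilon}{2L}\Big\}.
$$

Given $\mu\in\Delta$, start from $\lambda=9\cdot\mathbf 1$. For $t=1,\dots,T$, set

$$
\lambda\leftarrow\lambda-\big(J(\lambda)+\tau_t\,\mathrm{diag}(\lambda)^{-2}\big)^{-1}\big(\mathbf 1-P(\lambda)-\tau_t\mathbf 1/\lambda\big). \tag{4}
$$

Use Strategy 1 with the final $\lambda$, and denote the SINR vector by $\gamma^\epsilon(\mu)$.

There is no bisection, line search, or stopping test. The correlation matrices $p_ku_ku_k^H$ are rational functions of $\mu$ and of the real and imaginary parts of the system data.

**Theorem 1.** Strategy 2 is well defined, continuous, and feasible on all of $\Delta$. It has the following properties.

(a) *Sufficiency.* For each $\mu\in\Delta$, no $w\in X$ has $\gamma_k(w)>(1+\epsilon)\gamma_k^\epsilon(\mu)$ for all $k$ with $\mu_k>0$.

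(b) *Necessity.* For each $\gamma^0\in\partial\mathcal R$, there are $\mu\in\Delta$ and $t\in[\frac1{1+\epsilon},1]$ with $\gamma^\epsilon(\mu)=t\gamma^0$.

(c) *Exact limit.* The limit $\gamma^\star(\mu)=\lim_{\epsilon\to0}\gamma^\epsilon(\mu)$ exists, is achievable, and has the same support as $\mu$. Moreover,

$$
\sum_{k:\,\mu_k>0}\mu_k\ln^2\frac{\gamma_k^\epsilon(\mu)}{\gamma_k^\star(\mu)}\le2\epsilon. \tag{5}
$$

Each $\gamma_k^\star$ is continuous wherever $\mu_k>0$. If $\mu>0$, then $\gamma^\star(\mu)\in\partial\mathcal R$.

(d) *Redundancy of $\lambda$.* Every $\lambda>0$ with $\mathbf 1^T\lambda=1$ that makes Strategy 1 feasible gives the same point $\gamma^\star(\mu)$.

*Proof:* See the Appendix. ∎

For data rates, the error in (a) and (b) is at most $\log_2(1+\epsilon)$ bits per user. We extend $\gamma^\star$ to all nonzero $\mu\ge0$ by scale invariance. The weights remain user priorities even though $\lambda$ now reacts to them.

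**Corollary 1.** For every $\delta>0$, $\gamma_k^\star(\mu+\delta e_k)\ge\gamma_k^\star(\mu)$.

*Proof:* See the Appendix. ∎

## IV. Exact Characterization of the Whole Boundary

At some Pareto optimal points, one group of users has absolute priority and the others share what remains. For non-negative vectors $\mu^1\neq0,\mu^2,\dots,\mu^m$ with disjoint supports, define

$$
\Gamma(\mu^1,\dots,\mu^m)=\lim_{\delta_{m-1}\downarrow0}\cdots\lim_{\delta_1\downarrow0}\gamma^\star\big(\mu^1+\delta_1\mu^2+\delta_1\delta_2\mu^3+\cdots\big). \tag{6}
$$

Both the groups and their weights can be encoded in $K-1$ parameters.

**Strategy 3.** Given $\alpha\in\Delta$ with $\alpha>0$, proceed as follows.

1. Sort the users so that $\alpha_{\pi(1)}\ge\dots\ge\alpha_{\pi(K)}$, and put $\chi_i=2\alpha_{\pi(i+1)}/\alpha_{\pi(i)}-1$. Form classes by cutting the list after each position $i$ with $\chi_i\le0$.
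2. Give the first user of each class weight one. Within a class, give user $\pi(i+1)$ the weight of user $\pi(i)$ multiplied by $\chi_i$. Let $\mu^1,\dots,\mu^m$ be the weight vectors of the classes.
3. For $i=1,\dots,m-1$ in turn, consider each user $k$ that still has positive weight in a later class. Set this weight to zero if $\Gamma_k(\mu^1,\dots,\mu^i,e_k)=0$.

The resulting point is $\Gamma(\mu^1,\dots,\mu^m)$.

**Theorem 2.** All limits in Strategy 3 exist. Every $\alpha$ gives a Pareto optimal point, and every Pareto optimal point is given by some $\alpha$.

*Proof:* See the Appendix. ∎

One would prefer an exact formula without limits. We now show that none exists in general.

**Definition 2.** An analytic function on a connected open subset of $\mathbb R^n$ is in *closed form* if it is built from the coordinates and complex constants by finitely many arithmetic operations, exponentials, and analytic branches of logarithms.

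This includes matrix inverses, roots, and trigonometric functions.

Let two base stations, each with unit power, jointly serve $K\ge2$ users with unit noise power. The first has three antennas with $\kappa_n=0.1$, and the second has one ideal antenna. All users have the channel $(\sqrt{20},\sqrt{50},10,\sqrt\zeta)^T$, where $0<\zeta<800$. Denote the Pareto boundary by $\partial\mathcal R(\zeta)$.

**Theorem 3.** Let $\Phi(\theta,\zeta)\in\mathbb R^K$ have closed-form entries, where $\theta\in\mathbb R^m$ is a parameter vector.

(a) For each $\theta$, we have $\Phi(\theta,\zeta)\in\partial\mathcal R(\zeta)$ for at most countably many $\zeta$.

(b) If $m\le K-1$, then for almost every $\zeta$ the formula attains only a null subset of the $(K-1)$-dimensional surface $\partial\mathcal R(\zeta)$.

*Proof:* See the Appendix. ∎

Both conclusions persist for countably many formulas, so case distinctions do not help. Repeating a constraint extends the result to every $L\ge2$.

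## V. Two Multicell Examples

### A. Interference Channels

First, we show why priority classes are needed. Take two links with two transmit antennas each, unit power and noise, and ideal hardware. Let both direct channels be $(1,0)^T$ and both cross channels be $(1,1)^T$.

The largest SINR of user 1 is one. It requires $v_1=(1,0)^T$ and zero-forcing at the second transmitter. Hence $(1,\frac14)$ is Pareto optimal, and Strategy 3 attains it with the classes $\{1\},\{2\}$.

The strategy in [1] misses this point, even with vanishing $\lambda_l$ and pseudoinverses. If $\mu_1,\mu_2>0$, then $(1,0)^T$ is not an eigenvector of the invertible matrix that defines the first beam, so this beam has the wrong direction. If some $\mu_k=0$ and both beams have the right directions, the power equations of [1] give $p_k=0$. Thus [1, Theorem 1] does not hold as stated at such points.

Second, the boundary need not be closed. Take three single-antenna links with

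$$
\gamma=\Big(p_1,\ p_2,\ \frac{p_3}{1+p_2}\Big),\qquad p_1+p_3\le1,\quad p_2\le1 .
$$

The points $(1-t,0,t)$ are Pareto optimal for $0<t\le1$, but their limit $(1,0,0)$ is dominated by $(1,1,0)$. No continuous map on a compact parameter set can therefore replace Strategy 3 in general.

### B. Network MIMO

Neither difficulty arises for typical channels when all $N$ antennas serve all users.

**Theorem 4.** Consider the model of [1] with full cooperation and arbitrary $\kappa_n\ge0$. Let $Q_{lk}=Q_l$ be diagonal, which covers any combination of per-antenna, per-base-station, and total power constraints. If every square submatrix of $A=[a_1\cdots a_K]$ is nonsingular, then $\gamma^\star$ is a homeomorphism from $\Delta$ onto $\partial\mathcal R$.

*Proof:* See the Appendix. ∎

The condition holds with probability one whenever the channel matrix has a density. Under per-antenna constraints, the $K+N-2$ parameters of [1] are thus replaced by a one-to-one parametrization with $K-1$ parameters.

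## VI. Conclusion

The $K-1$ user weights characterize the Pareto boundary under any number of linear power constraints. A rational formula with $O(\sqrt L\log(2L/\epsilon))$ steps is necessary and sufficient up to the factor $1+\epsilon$, uniformly over all systems. Exactness is obtained in the limit and cannot in general be obtained in finite closed form. We do not claim that the number of steps is optimal, and we give no convergence rate for the iterated limits in (6).

## Appendix

Let $\langle v,w\rangle=\Re\{v^Hw\}$. Let $R_k$ and $Q(d)$ be block-diagonal with $j$th blocks $R_{kj}$ and $\sum_ld_lQ_{lj}$, respectively. Let $\bar a_k$ contain $a_k$ in block $k$ and zeros elsewhere, and put $z_k(v)=\langle\bar a_k,v\rangle$. Where the denominators are positive, define

$$
\omega_k(v)=R_kv-\frac{I_k(v)}{z_k(v)}\bar a_k,\qquad \omega_\mu=\sum_{k:\,\mu_k>0}\mu_k\omega_k .
$$

### Proof of Lemma 1

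We have $a_k^Hu_k=1$ and $u_k^H\Psi_ku_k=c_k$, so

$$
\mathbf 1^TM=\lambda^TB>0. \tag{7}
$$

The non-negative matrix $\mathrm{diag}(\mu)G\,\mathrm{diag}(c)^{-1}$ therefore has column sums below one. Its Neumann series shows that $M^{-1}$ exists and is non-negative.

The equation $Mp=\mu$ reads $c_kp_k=\mu_kI_k(v)$, which gives $\gamma_k=\mu_k/c_k$. By (7), $\lambda^TP=\mathbf 1^T\mu=1$. Since $\Psi_kv_k=\sqrt{p_k}c_ka_k$, we also obtain

$$
\omega_\mu(v)+Q(\lambda)v=0. \tag{8}
$$

Let a dot denote $\partial/\partial\lambda_l$. Then $\dot c_k=B_{lk}$ and $\dot u_k=(B_{lk}/c_k)u_k-\Psi_k^{-1}Q_{lk}u_k$. Put $\tilde Q_{mk}=Q_{mk}+\sum_jW_{mj}\mu_jR_{jk}$. From $\dot P=\dot Bp-W\dot Mp$,

$$
\dot P_m=\sum_kp_k\big[2\Re\{u_k^H\tilde Q_{mk}\dot u_k\}-W_{mk}B_{lk}\big].
$$

The identity $WM=B$ gives $u_k^H\tilde Q_{mk}u_k=W_{mk}c_k$, and (3) follows. ∎

### Monotonicity and Smoothness

**Lemma 2.** If $a_k^Hv_k>0$ and $a_k^Hw_k\ge0$, then

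$$
\begin{aligned}
\langle\omega_k(v),w-v\rangle&=1+\langle v,R_kw\rangle-I_k(v)\frac{z_k(w)}{z_k(v)}\\
&\le\sqrt{I_k(v)I_k(w)}\,\Big(1-\sqrt{\gamma_k(w)/\gamma_k(v)}\Big),
\end{aligned}\tag{9}
$$

with equality only if $R_kv=R_kw$. If also $a_k^Hw_k>0$, then

$$
\langle\omega_k(v)-\omega_k(w),v-w\rangle\ge\frac14\ln^2\frac{\gamma_k(v)}{\gamma_k(w)}. \tag{10}
$$

*Proof:* The identity is a direct expansion. The inequality is Cauchy–Schwarz for the vectors $(1,R_k^{1/2}v)$ and $(1,R_k^{1/2}w)$. For (10), add (9) to its version with $v$ and $w$ exchanged, and use $I_k\ge1$ and $2\cosh(x/2)-2\ge x^2/4$. ∎

**Lemma 3.** For $\lambda>0$ and $d,s\in\mathbb R^L$, the form $\mathcal E(s)=s^TJs$ satisfies

$$
0\le\mathcal E(s)\le2\|s/\lambda\|_\infty^2, \tag{11}
$$

$$
|s^TP''[d,d]|\le\|s/\lambda\|_\infty\,\mathcal E(d)+2\|d/\lambda\|_\infty\sqrt{\mathcal E(s)\mathcal E(d)} . \tag{12}
$$

*Proof:* Users with $\mu_k=0$ do not affect $P(\lambda)$, so assume $\mu>0$. Let $v=v(\lambda)$ be given by Strategy 1. Write $z_k=z_k(v)$, $I_k=I_k(v)$, and $|h|^2=\langle h,Q(\lambda)h\rangle$, so that $|v|=1$.

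For a direction $h$, put $\xi_k=z_k(h)/z_k$ and

$$
E_k(h)=\xi_k^2+\langle h-\xi_kv,R_k(h-\xi_kv)\rangle\ge0 .
$$

Differentiation gives

$$
\begin{gathered}
\omega_k'h=R_kh+\frac{I_k\xi_k-2\langle v,R_kh\rangle}{z_k}\bar a_k,\\
\langle h,\omega_k'h\rangle=E_k(h),\qquad \omega_k''[h,h]=-\frac{2E_k(h)}{z_k}\bar a_k .
\end{gathered}\tag{13}
$$

The real-linear operator $H=\omega_\mu'(v)+Q(\lambda)$ satisfies $\langle h,Hh\rangle=|h|^2+\sum_k\mu_kE_k(h)$ and is thus invertible. Differentiating (8) along $\lambda+td$ gives

$$
H\dot v=-Q(d)v,\qquad H\ddot v=\sum_k\frac{2\mu_kE_k(\dot v)}{z_k}\bar a_k-2Q(d)\dot v .
$$

Let $y$ solve $H^Ty=Q(s)v$, where $H^T$ is the adjoint for $\langle\cdot,\cdot\rangle$. Since $s^TP=\langle v,Q(s)v\rangle$,

$$
\mathcal E(d)=2|\dot v|^2+2\sum_k\mu_kE_k(\dot v),\qquad \mathcal E(s)=2\langle y,Q(s)v\rangle\ge2|y|^2. \tag{14}
$$

Also $\mathcal E(s)\le2\|s/\lambda\|_\infty|y|$, which together with (14) proves (11).

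Next we bound $z_k(y)$. For $x\in\mathbb R^K$, let $h$ have the blocks $(x_j/p_j)v_j$. By (13) and $c_jp_j=\mu_jI_j$, block $j$ of $Hh$ is $2[Mx]_ja_j/z_j$. Choosing $x=M^{-1}e_k$ yields

$$
2z_k(y)/z_k=\langle y,Hh\rangle=\langle Q(s)v,h\rangle=s^TWe_k .
$$

The matrix $W$ is non-negative, and $\lambda^TW=\mathbf 1^T$ by (7). Hence $2|z_k(y)|/z_k\le\|s/\lambda\|_\infty$. Finally,

$$
s^TP''[d,d]=2\langle\dot v,Q(s)\dot v\rangle+4\sum_k\mu_kE_k(\dot v)\frac{z_k(y)}{z_k}-4\langle y,Q(d)\dot v\rangle .
$$

The first two terms together are at most $\|s/\lambda\|_\infty\mathcal E(d)$ in magnitude. The last is at most $4\|d/\lambda\|_\infty|y||\dot v|$. Now (14) gives (12). ∎

### Proof of Theorem 1

*One Newton step.* The update (4) is Newton's step, with $\tau=\tau_t$, for

$$
F_\tau(\lambda)=(\mathbf 1-P(\lambda))/\tau-\mathbf 1/\lambda .
$$

Define the local norm and the residual by

$$
\|s\|^2=s^TF_\tau's=\mathcal E(s)/\tau+\|s/\lambda\|_2^2,\qquad r=\max_{\|s\|=1}s^TF_\tau(\lambda).
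$$

Put $a^2=\mathcal E(d)/\tau$ and $b=\|d/\lambda\|_2$. By (12) and Cauchy–Schwarz,

$$
|s^TF_\tau''[d,d]|\le(a^2+2b^2)\|s/\lambda\|_2+2ab\sqrt{\mathcal E(s)/\tau}\le2\|s\|\|d\|^2 .
$$

Symmetry of the second derivative then gives $|s^TF_\tau''[d,d']|\le2\|s\|\|d\|\|d'\|$.

Suppose $r<1$ and let $d$ be the Newton step. Then $\|d\|^2=-d^TF_\tau\le r\|d\|$, so $\|d\|\le r$ and $\lambda+td>0$ for $t\in[0,1]$. Let $\|\cdot\|_{(t)}$ be the norm at $\lambda+td$. The bound on $F_\tau''$ gives $|\frac{d}{dt}\ln\|s\|_{(t)}|\le\|d\|_{(t)}$. Integrating, first with $s=d$, we get

$$
\|d\|_{(t)}\le\frac r{1-tr},\qquad \|s\|_{(t)}\le\frac{1-tr}{1-r}\|s\|_{(1)} .
$$

Taylor's formula shows that the new residual satisfies

$$
r^+\le\frac{2r^2}{1-r}\int_0^1\frac{1-t}{1-tr}\,dt\le\Big(\frac r{1-r}\Big)^2. \tag{15}
$$

*The recursion.* At the start, $\tau_0=9$ and $F_{\tau_0}=-P/9$. Hence $r\le\sum_l\lambda_lP_l/9=1/9$.

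Write $\tau_{t-1}/\tau_t=1+\eta$, where $0\le\eta\le1/(8\sqrt L)$. Then $F_{\tau_t}=(1+\eta)F_{\tau_{t-1}}+\eta\mathbf 1/\lambda$, and decreasing $\tau$ does not decrease the local norm. A residual of at most $1/9$ therefore becomes at most $\frac98\cdot\frac19+\frac18=\frac14$. By (15), the Newton step returns it to at most $1/9$. All iterates are thus positive, well defined, and continuous in $\mu$.

Let $\ell=\ln(18L/\epsilon)>2$. Since $\ln(1+\frac1{8\sqrt L})\ge\frac1{9\sqrt L}$, we have $\tau_t=\epsilon/(2L)$ from step $\lceil9\sqrt L\,\ell\rceil$ onward. At least $\ell-1\ge\ell/2$ steps remain, and each multiplies $r$ by at most $9/64<1/e$. The final residual is at most $\sqrt{\epsilon/(18L)}$.

For $s=\lambda_le_l$, (11) gives $\|s\|^2\le4L/\epsilon+1\le18L/\epsilon$. Hence $|\lambda_l(1-P_l)/\tau_T-1|\le1$, that is, $0\le\lambda_l(1-P_l)\le\epsilon/L$. Together with $\lambda^TP=1$, this gives

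$$
P(\lambda)\le\mathbf 1,\qquad \mathbf 1^T\lambda\le1+\epsilon. \tag{16}
$$

In particular, the output $v$ is feasible. By (8) and $\langle v,Q(\lambda)v\rangle=1$, every $w$ satisfies

$$
\langle\omega_\mu(v),w-v\rangle=\langle Q(\lambda)v,v-w\rangle\ge\tfrac12\big(1-\langle w,Q(\lambda)w\rangle\big). \tag{17}
$$

*Part (a).* For $w\in X$, apply (17) to $w'=w/\sqrt{1+\epsilon}$. The right-hand side is non-negative by (16). By (9), some $k$ with $\mu_k>0$ has $\gamma_k(v)\ge\gamma_k(w')\ge\gamma_k(w)/(1+\epsilon)$.

*Part (b).* Let $c_k(\mu)>0$ be the final value of $c_k$ in Strategy 2. The map

$$
\mu\mapsto\Big(\frac{\gamma_k^0c_k(\mu)}{\sum_j\gamma_j^0c_j(\mu)}\Big)_{k=1}^K
$$

is a continuous self-map of $\Delta$, so it has a fixed point by Brouwer's theorem. There, Lemma 1 gives $\gamma^\epsilon(\mu)=t\gamma^0$ for some $t>0$. Pareto optimality gives $t\le1$, and (a) gives $t\ge1/(1+\epsilon)$.

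*Parts (c) and (d).* Let $v,v'$ come from Strategy 1 with the same $\mu$, and suppose that (16) holds with $\epsilon,\epsilon'\ge0$, respectively. Adding the two instances of (17) and using (10),

$$
\sum_{k:\,\mu_k>0}\mu_k\ln^2\frac{\gamma_k(v)}{\gamma_k(v')}\le2(\epsilon+\epsilon').
$$

Thus $\ln\gamma_k^\epsilon(\mu)$ is Cauchy as $\epsilon\to0$, locally uniformly where $\mu_k>0$. This proves existence, the support claim, continuity, and (5). Taking $\epsilon'=0$ proves (d).

Any cluster point $v^\star\in X$ of the outputs achieves $\gamma^\star(\mu)$. By (16) and (17),

$$
\langle\omega_\mu(v^\star),w-v^\star\rangle\ge0\qquad\forall w\in X. \tag{18}
$$

If $\mu>0$, a dominating $w$ would make the left-hand side negative by (9). Hence $\gamma^\star(\mu)\in\partial\mathcal R$. ∎

### Proof of Theorem 2 and Corollary 1

Let $Y\subseteq X$ be nonempty, compact, and convex. Call $\mu\ge0$ *servable* in $Y$ if each user in $\operatorname{supp}\mu$ has $z_k>0$ somewhere in $Y$. By convexity, one point of $Y$ then serves them all.

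Let $\mathrm{Sol}(\mu,Y)$ be the set of $v\in Y$ that have $z_k(v)>0$ on $\operatorname{supp}\mu$ and satisfy $\langle\omega_\mu(v),w-v\rangle\ge0$ for all $w\in Y$. In particular, $\mathrm{Sol}(0,Y)=Y$. Call $Y$ *regular* if this set is nonempty for every servable $\mu$. By (18), $X$ is regular.

**Lemma 4.** Let $Y$ be regular, let $\mu,\nu$ be servable in $Y$, and put $Y'=\mathrm{Sol}(\mu,Y)$.

(a) All $v,w\in Y'$ have the same SINRs on $\operatorname{supp}\mu$, and they satisfy $\omega_\mu(v)=\omega_\mu(w)$ and $\langle\omega_\mu(v),w-v\rangle=0$. For any $v\in Y'$,

$$
Y'=\{w\in Y:\gamma_k(w)\ge\gamma_k(v)\ \ \forall k\in\operatorname{supp}\mu\}, \tag{19}
$$

and this set is compact and convex.

(b) Let $v^\delta\in\mathrm{Sol}(\mu+\delta\nu,Y)$. Every cluster point of $v^\delta$ as $\delta\downarrow0$ lies in $Y'$. If $\nu$ is servable in $Y'$, every cluster point lies in $\mathrm{Sol}(\nu,Y')$. In particular, $Y'$ is regular.

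*Proof:* (a) Adding the defining inequalities of two solutions and using (10) shows that their SINRs agree on $\operatorname{supp}\mu$.

Conversely, let $w$ belong to the right-hand side of (19). Each term of $\langle\omega_\mu(v),w-v\rangle\ge0$ is non-positive by (9), so all terms vanish. This forces $\gamma_k(w)=\gamma_k(v)$ and $R_kw=R_kv$, and hence $\omega_k(w)=\omega_k(v)$, on $\operatorname{supp}\mu$. Therefore $w\in Y'$. The set is compact and convex because $\gamma_k\ge c$ is equivalent to $z_k\ge\sqrt{cI_k}$ on $X$.

(b) Let $w\in Y'$, and let $C$ bound all $I_k$ on $X$. Add the defining inequalities of $w$ and $v^\delta$, and use (10) and the identity in (9):

$$
\frac14\sum_{k:\,\mu_k>0}\mu_k\ln^2\frac{\gamma_k(v^\delta)}{\gamma_k(w)}\le\delta\langle\omega_\nu(v^\delta),w-v^\delta\rangle\le\delta\sum_{k:\,\nu_k>0}\nu_k\Big(C-\frac{z_k(w)}{z_k(v^\delta)}\Big). \tag{20}
$$

The left-hand side tends to zero, so cluster points lie in $Y'$ by (19).

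If $\nu$ is servable in $Y'$, choose $w$ to serve all of $\operatorname{supp}\nu$. The right-hand side of (20) is non-negative, so $z_k(v^\delta)$ stays bounded away from zero on $\operatorname{supp}\nu$. We can therefore pass to the limit in $\langle\omega_\nu(v^\delta),w-v^\delta\rangle\ge0$ for every $w\in Y'$. ∎

Corollary 1 follows from (20) with $Y=X$, $\nu=e_k$, and $w=v^\star$. The middle term is non-negative, so (9) gives $\gamma_k(v^\star)\le\gamma_k(v^\delta)$.

*The limits.* Let $\gamma^\star(\mu,Y)$ contain the common SINRs from Lemma 4(a) on $\operatorname{supp}\mu$, and zeros elsewhere. If $\mu,\nu$ have disjoint supports and $\nu$ is servable in $Y'$, Lemma 4(b) gives

$$
\lim_{\delta\downarrow0}\gamma^\star(\mu+\delta\nu,Y)=\gamma^\star(\mu,Y)+\gamma^\star(\nu,Y').
$$

Put $Y_0=X$ and $Y_i=\mathrm{Sol}(\mu^i,Y_{i-1})$. If each $\mu^i$ is servable in $Y_{i-1}$, repeated application yields

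$$
\Gamma(\mu^1,\dots,\mu^m)=\sum_i\gamma^\star(\mu^i,Y_{i-1}). \tag{21}
$$

Similarly, if user $k$ belongs to a class after the $i$th and $e_k$ is servable in $Y_{i-1}$, then

$$
\Gamma_k(\mu^1,\dots,\mu^i,e_k)=\lim_{\delta\downarrow0}\gamma_k^\star(\mu^i+\delta e_k,Y_{i-1}).
$$

By Lemma 4(b), this limit is positive if $e_k$ is servable in $Y_i$, and zero otherwise. All users can be served in $Y_0$. By induction, round $i$ of step 3 removes exactly the remaining users that cannot be served in $Y_i$. Hence all limits exist and (21) applies.

*Sufficiency.* Every $v\in Y_m$ achieves (21), since the removed users have zero SINR on $Y_m$. If $w\in X$ has $\gamma(w)\ge\gamma(v)$, then (19) shows successively that $w\in Y_1,\dots,Y_m$. Thus $\gamma(w)=\gamma(v)$.

*Necessity.* Let $\gamma^0=\gamma(v^0)\in\partial\mathcal R$. Suppose that $i-1$ classes have been chosen with $v^0\in Y_{i-1}$. Let $U$ be the set of unassigned users with $\gamma_k^0>0$, and suppose it is nonempty.

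By Pareto optimality, the concave functions $f_k=z_k/\sqrt{\gamma_k^0}-\sqrt{I_k}$, $k\in U$, are nowhere simultaneously positive on $Y_{i-1}$. By the theorem of alternatives for concave functions [20], there are $\beta_k\ge0$, not all zero, with $\sum_{k\in U}\beta_kf_k\le0$ on $Y_{i-1}$. Equality holds at $v^0$, which therefore maximizes this sum. Since $\nabla f_k(v^0)=-\omega_k(v^0)/\sqrt{I_k(v^0)}$, we get

$$
v^0\in\mathrm{Sol}(\mu^i,Y_{i-1})\quad\text{for}\quad\mu_k^i=\beta_k/\sqrt{I_k(v^0)},\ k\in U,
$$

with $\mu^i_k=0$ outside $U$. Take $\operatorname{supp}\mu^i$ as the next class, and continue until $U$ is empty. Put any users with $\gamma_k^0=0$ in a last class with unit weights.

Any ordered partition with positive weights arises from some $\alpha$, up to an irrelevant scaling in each class. To see this, sort each class by weight, take the $\chi_i$ as the successive weight ratios, and put $\chi_i=0$ between classes. No user with $\gamma_k^0>0$ is removed in step 3, because $v^0$ serves it. The output is achievable and at least $\gamma^0$, so it equals $\gamma^0$. ∎

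### Proof of Theorem 3

*The boundary.* Let $\rho(\zeta)$ be the largest SINR of a single user. Put $(b_1,b_2,b_3)=(\frac15,\frac12,1)$. For one user and $\lambda_2=1-\lambda_1$, Strategy 1 gives the SINR

$$
f(\lambda_1)=\sum_{n=1}^3\frac{100\,b_n}{b_n+\lambda_1}+\frac{\zeta}{1-\lambda_1},
$$

and $P_2-P_1$ is a positive multiple of $f'(\lambda_1)$. At a stationary point we thus have $P_1=P_2=1$, and $f=\rho$ by Theorem 1(c) and (d). With $\lambda_1=(x-2)/(x+4)$, stationarity reads

$$
\zeta=\phi(x):=\frac{500}{(x-1)^2}+\frac{800}{x^2}+\frac{900}{(x+1)^2}. \tag{22}
$$

For $0<\zeta<800$, there is a unique solution $x(\zeta)>2$, and it is analytic. Stationarity also gives $\rho'(\zeta)=1/(1-\lambda_1)=(x(\zeta)+4)/6$.

With $K$ users, let $S_k$ be the received power of stream $k$, let $S=\sum_kS_k$, and let $D$ be the received distortion power. Then $\gamma_k/(1+\gamma_k)=S_k/(1+D+S)$. The rank reduction in Section II-B, applied to $\sum_kv_kv_k^H$, gives $S/(1+D)\le\rho$. Splitting the power of the optimal single-user beam attains equality with any ratios $S_k/S$. Hence

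$$
\partial\mathcal R(\zeta)=\Big\{\gamma\ge0:\ \sum_k\frac{\gamma_k}{1+\gamma_k}=\frac{\rho(\zeta)}{1+\rho(\zeta)}\Big\}. \tag{23}
$$

*The monodromy group.* The rational function $\phi$ has degree six and three double poles, all with zero residue. We show that it is not a composition $\phi_1\circ\phi_2$ of rational functions of smaller degree.

Suppose $\deg\phi_2=2$. Then $\phi\circ\iota=\phi$ for a nontrivial Möbius involution $\iota$. It permutes the three poles, so it fixes one of them, say $x_0$. Thus $1/(\iota(x)-x_0)=c-1/(x-x_0)$ for a constant $c$, and the zero residue at $x_0$ forces $c=0$. Then $\iota(x)=2x_0-x$, which requires $x_0=0$ and makes $\phi$ even. This contradicts (22).

Suppose $\deg\phi_1=2$, and let $c$ be a finite critical value of $\phi_1$. All zeros and poles of $\phi-c$ have even order, so

$$
\phi-c=\Big(\beta+\frac{\beta_+}{x-1}+\frac{\beta_0}{x}+\frac{\beta_-}{x+1}\Big)^2,\qquad(\beta_+^2,\beta_0^2,\beta_-^2)=(500,800,900).
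$$

The zero residues give

$$
\beta+\beta_--\beta_+=0,\qquad\beta+\beta_0+\beta_-/2=0,\qquad\beta-\beta_0-\beta_+/2=0 .
$$

These equations imply $\beta_+=\beta_-$, again a contradiction.

By Lüroth's theorem, $\mathbb C(x)/\mathbb C(\phi)$ has no proper intermediate field. The monodromy group of $x(\zeta)$ is therefore primitive of degree six. Solvable primitive groups have prime-power degree, so this group is not solvable.

An algebraic function with unsolvable monodromy group cannot be obtained from elementary functions by arithmetic, composition, differentiation, and integration [19, Corollary 7]. Since $x=6\rho'-4$, the function $\rho$ has no closed form on any interval.

*Part (a).* If uncountably many $\zeta$ qualified, they would accumulate at a qualifying point. By the identity theorem, $\Phi(\theta,\zeta)$ would satisfy the equation in (23) on an interval. Solving it would give $\rho$ in closed form.

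*Part (b).* Add dummy parameters so that $m=K-1$. By (a) and Fubini's theorem, the pairs $(\theta,\zeta)$ with $\Phi\in\partial\mathcal R(\zeta)$ form a null set in $\mathbb R^K$. Its image under the smooth map $(\theta,\zeta)\mapsto(\Phi_1,\dots,\Phi_{K-1},\zeta)$ is also null. The surface (23) is a smooth graph over its first $K-1$ coordinates, so Fubini's theorem gives the claim. ∎

### Proof of Theorem 4

*A matrix equation.* Fix $\mu\in\Delta$, and let $(v^\star,\lambda)$ be a cluster point of the outputs of Strategy 2 as $\epsilon\to0$. This pair satisfies (8), $\langle v^\star,Q(\lambda)v^\star\rangle=1$, and $\mathbf 1^T\lambda\le1$.

For any $v\in\mathrm{Sol}(\mu,X)$, Lemma 4(a) gives $\omega_\mu(v)=\omega_\mu(v^\star)$ and $\langle Q(\lambda)v^\star,v-v^\star\rangle=0$. Hence

$$
\langle v-v^\star,Q(\lambda)(v-v^\star)\rangle=\langle v,Q(\lambda)v\rangle-1\le0 .
$$

Thus $Q(\lambda)v=Q(\lambda)v^\star$, and $v$ also satisfies (8). With $V=[v_1\cdots v_K]$, this reads

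$$
\Lambda V=A\,\mathrm{diag}(\mu)\,C,\qquad C=D-A^HV. \tag{24}
$$

Here $\Lambda\succeq0$ is diagonal and collects the power and distortion terms. The matrix $D$ is diagonal, with $D_{kk}=z_k+I_k/z_k$ if $z_k>0$ and $D_{kk}=1$ otherwise. The matrix $C$ depends only on $v$ and has a positive diagonal.

For this fixed $v$, consider any $\mu\in\Delta$ and diagonal $\Lambda\succeq0$ that satisfy (24). Put $U=\operatorname{supp}\mu$ and $Z=\{n:\Lambda_{nn}=0\}$. We claim that

$$
|Z|=\dim\ker C,\qquad v_j=0\quad\forall j\notin U. \tag{25}
$$

If $|Z|\ge|U|$, the submatrix $A_{Z,U}$ has full column rank. The rows of (24) indexed by $Z$ then force the rows of $C$ indexed by $U$ to vanish, which is impossible. Thus $|Z|<|U|$, the submatrix has rank $|Z|$, and the same rows give $\dim\ker C\ge|Z|$.

Conversely, $Cx=0$ implies $\Lambda Vx=0$ and $x=D^{-1}A^HVx$. So $V$ embeds $\ker C$ in $\ker\Lambda$, which proves the first claim.

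For $j\notin U$, column $j$ of (24) is $(\Lambda+\sum_{k\in U}\mu_ka_ka_k^H)v_j=0$. Hence $v_j$ is supported on $Z$ and orthogonal to $a_k$ for all $k\in U$. The rank of $A_{Z,U}$ gives $v_j=0$, which completes (25).

*Image.* By (25), every $v\in\mathrm{Sol}(\mu,X)$ has $\gamma(v)=\gamma^\star(\mu)$. By (19), this point is Pareto optimal. The necessity proof of Theorem 2 shows that every Pareto optimal point is achieved in some $\mathrm{Sol}(\mu^1,X)$. Thus $\gamma^\star(\Delta)=\partial\mathcal R$.

*Continuity.* Let $\mu^{(n)}\to\mu$, and take beamformers achieving $\gamma^\star(\mu^{(n)})$. By Theorem 1(c) and (19), all their cluster points lie in $\mathrm{Sol}(\mu,X)$. Hence $\gamma^\star(\mu^{(n)})\to\gamma^\star(\mu)$.

*Injectivity.* Suppose $\mu\ne\mu'$ give the same point. They have the same support, so by (19) they have a common solution $v$. This gives two solutions $(\mu,\Lambda)$ and $(\mu',\Lambda')$ of the linear equation (24).

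Start at their midpoint and move along the line through them until an initially positive coordinate first vanishes. This happens because $\mu-\mu'$ has entries of both signs. The endpoint still satisfies (24), with weights in $\Delta$ and a non-negative diagonal matrix. Either a served user has received weight zero, or $|Z|$ has increased. Both contradict (25).

The map $\gamma^\star$ is thus a continuous bijection from the compact set $\Delta$ onto $\partial\mathcal R$, and hence a homeomorphism. ∎
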